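\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{announced}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newcommand{\co}[1]{\overline{#1}}

\title{Unique Tight Cut Decompositions in Arbitrary\\ Matching Covered Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz proved that the bricks and braces of a matching covered graph do not depend on the tight cuts used to obtain them. Beckenbach, Hatzel and Wiederrecht extended this to uniformable hypergraphs and showed that it fails for general ones.

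We prove a uniqueness theorem for all matching covered hypergraphs. We single out the \emph{firm} tight cuts, which include all tight cuts whose shores have no perfect matching, and show that the decomposition along firm cuts is always unique. In a uniformable hypergraph every tight cut is firm. We then determine how far uniqueness extends when all tight cuts may be used. Every tight cut is firm if and only if crossing tight cuts can be uncrossed, and this holds if and only if the tight cut decomposition is unique and stays unique when looped vertices and redundant edges are added. Finally, we show that recognising $3$-uniform hyperbricks is \textsf{NP}-complete. Unless $\mathsf{P}=\mathsf{NP}$, this answers the algorithmic question of Beckenbach, Hatzel and Wiederrecht in the negative.
\end{abstract}

\section{Introduction}

A \emph{perfect matching} of a graph or hypergraph is a set of edges that partitions the vertex set. A connected graph or hypergraph is \emph{matching covered} if each of its edges belongs to a perfect matching, and a cut is \emph{tight} if each perfect matching has exactly one edge in it.

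Contracting either shore of a tight cut gives two matching covered graphs from which the perfect matchings of the original graph can be reassembled. If this is repeated until only trivial tight cuts remain, one arrives at a list of \emph{bricks} and \emph{braces}. Edmonds, Lov\'asz and Pulleyblank \cite{ELP} computed such a list in polynomial time and used it to find the dimension of the perfect matching polytope. Lov\'asz \cite{Lovasz} proved that, up to parallel edges, the list is independent of the cuts chosen. More recently, Bowler et al.\ \cite{torsoids} refined his theorem by finding canonical structures in the graph that correspond to the members of the list.

Beckenbach, Hatzel and Wiederrecht \cite{BHW} carried the procedure over to hypergraphs, where the final pieces are called \emph{hyperbricks}. Their main theorem states that the list is unique for \emph{uniformable} hypergraphs, that is, those whose vertices can be given positive integer weights so that all edges have the same weight. Their proof rests on congruences between these weights, and they show by an example that some hypothesis is needed. To our knowledge, no more general uniqueness theorem has been obtained since.

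\paragraph*{Contribution}

We remove the hypothesis on the hypergraph. This cannot be done while every tight cut is allowed: a hypergraph on $n$ vertices may decompose both into $2$ and into $n-2$ hyperbricks (Example~\ref{ex:worst}). The trouble comes from shores which other tight cuts break up into parts that a perfect matching can keep separate from the rest. We call a tight cut \emph{firm} if it has no such shore (Definition~\ref{def:firm}). In particular, a tight cut is firm if neither shore has a perfect matching, or if it crosses no other tight cut. A \emph{firm cut decomposition} is obtained by contracting along non-trivial firm cuts for as long as possible.

\begin{announced}{thm:firm}
Any two firm cut decompositions of a matching covered hypergraph consist of the same hypergraphs, up to isomorphism and parallel edges.
\end{announced}

All tight cuts of a uniformable hypergraph are firm, so this contains the uniqueness theorems of \cite{Lovasz} and \cite{BHW}. Our proof uses neither of them.

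The second result shows that the restriction to firm cuts is void exactly when the usual decomposition is unique in a stable way. A vertex set is \emph{conformal} if it and its complement both have perfect matchings. An \emph{extension} of a hypergraph arises by adding new vertices with loops, and then new edges that are disjoint unions of edges already present.

\begin{announced}{thm:char}
For a matching covered hypergraph $H$ the following are equivalent.
\begin{enumerate}
\item Every tight cut of $H$ is firm.
\item There are no tight sets $S,T$ such that $S\cap T$ and $S\setminus T$ are both conformal.
\item Any two crossing tight cuts of $H$ have two opposite corners that are tight.
\item Every extension of $H$, including $H$ itself, has a unique tight cut decomposition.
\item In every extension of $H$, the number of vertices of a largest hyperbrick is the same for all tight cut decompositions.
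\end{enumerate}
\end{announced}

Among the new cases covered are all hypergraphs of cycles of a graph and all graphs with loops (Corollary~\ref{cor:classes}). The extensions in (iv) cannot be left out. A single hypergraph can have a unique decomposition by accident, and detecting such accidents is at least as hard as graph isomorphism (Example~\ref{ex:iso}).

The paper \cite{BHW} closes by asking for a structural characterisation of hyperbricks, and for a polynomial time algorithm that finds a non-trivial tight cut in a uniformable matching covered hypergraph. In Section~\ref{sec:algo} we show that no such algorithm exists unless $\mathsf{P}=\mathsf{NP}$, and that no characterisation gives short certificates for both answers unless $\mathsf{NP}=\mathsf{coNP}$.

\subsection{Preliminaries}

A \emph{hypergraph} $H$ has a finite vertex set $V(H)$ and a set $E(H)$ of non-empty subsets of $V(H)$, its edges. A \emph{loop} is an edge of size one. None of our notions is affected by parallel edges, so we identify parallel edges whenever they arise. Throughout, $H$ is matching covered and $V=V(H)$.

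Let $X\subseteq V$ and $\co X=V\setminus X$. We say that $X$ \emph{splits} an edge $e$ if $e$ meets both $X$ and $\co X$, and we write $\delta(X)$ for the set of these edges. We regard a cut as given by its two \emph{shores} $X$ and $\co X$. It is \emph{non-trivial} if both shores have at least two vertices. For a perfect matching $M$ let
\[ d_M(X)=|M\cap\delta(X)|. \]

\begin{definition}
A set $X\subseteq V$ is
\begin{enumerate}
\item \emph{matchable} if it is a disjoint union of edges (possibly of none),
\item \emph{conformal} if $d_M(X)=0$ for some perfect matching $M$, and
\item \emph{tight} if $d_M(X)=1$ for every perfect matching $M$. In this case we also call the cut with shores $X$ and $\co X$ tight.
\end{enumerate}
\end{definition}

Thus $X$ is conformal if and only if $X$ and $\co X$ are both matchable. No set is both tight and conformal. If $X$ is tight and $e\in\delta(X)$, then a perfect matching containing $e$ shows that
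\begin{equation}\label{eq:rest}
X\setminus e\text{ is matchable.}
\end{equation}

\subsection{Tight Cuts and their Contractions}

Let $X$ be tight. As in \cite{BHW}, the \emph{contraction} $H_X$ is obtained by deleting the edges contained in $X$ and identifying $X$ to one new vertex $x$. An edge $e\subseteq\co X$ is its own \emph{image}, and an edge $e\in\delta(X)$ has the image $(e\setminus X)\cup\{x\}$. We write $M_X$ for the image of a perfect matching $M$. For $Y\subseteq V(H_X)$, the \emph{preimage} $\widehat Y\subseteq V$ is obtained by replacing $x$ with $X$ if $x\in Y$.

The following facts are essentially in \cite{BHW}. We include the short proof.

\begin{lemma}\label{lem:contract}
Let $X$ be tight and let $Y\subseteq V(H_X)$.
\begin{enumerate}
\item The perfect matchings of $H_X$ are exactly the images of those of $H$, and $H_X$ is matching covered.
\item We have $d_{M_X}(Y)=d_M(\widehat Y)$ for every perfect matching $M$ of $H$. Hence $Y$ is tight if and only if $\widehat Y$ is, and $Y$ is conformal if and only if $\widehat Y$ is.
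\item If $Y$ is matchable, then so is $\widehat Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d_M(X)=1$, the image of a perfect matching $M$ is a perfect matching. Conversely, let $N$ be a set of disjoint edges of $H_X$ with union $Y$. For each of them choose an edge of $H$ with this image. If one of the chosen edges $e$ lies in $\delta(X)$, add a partition of $X\setminus e$ into edges, which exists by \eqref{eq:rest}. The result partitions $\widehat Y$ and has image $N$. This proves (iii) and the first part of (i). In particular, every edge of $H_X$ lies in a perfect matching.

The set $\widehat Y$ splits no edge contained in $X$, and it splits any other edge exactly when $Y$ splits its image. This gives (ii) and shows that $H_X$ is connected.
\end{proof}

For disjoint tight sets $X,Y$ we write $H_{X,Y}=(H_X)_Y=(H_Y)_X$. If $X\subseteq X'$ are tight, then contracting the image of $X'$ in $H_X$ gives $H_{X'}$. If a tight set $X$ is a single vertex, then this vertex has no loop, and so $H_X\cong H$.

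A \emph{hyperbrick} is a matching covered hypergraph without non-trivial tight cuts. A \emph{tight cut decomposition} of $H$ is a list obtained as follows. Start with the list containing only $H$. As long as some member $G$ has a non-trivial tight cut with shores $X,\co X$, replace $G$ by $G_X$ and $G_{\co X}$. Both have fewer vertices than $G$, so the process ends. Two lists are \emph{equivalent} if they agree up to order and isomorphism, and a decomposition is \emph{unique} if all possible lists are equivalent.

\section{The Firm Cut Decomposition}

Two sets $S,T\subseteq V$, and also the cuts they define, \emph{cross} if the four \emph{corners}
\begin{equation}\label{eq:corners}
A=S\setminus T,\qquad B=S\cap T,\qquad C=T\setminus S,\qquad D=\co S\cap\co T
\end{equation}
are non-empty. We keep these names whenever $S$ and $T$ are given, so that
\[ S=A\cup B,\qquad T=B\cup C,\qquad \co S=C\cup D,\qquad \co T=D\cup A. \]
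The corners $A,C$ are \emph{opposite}, and so are $B,D$. Any other two corners are \emph{adjacent}, and their union is a shore of one of the two cuts.

The next definition is a recursion on the size of the set.

\begin{definition}\label{def:firm}
A set $X\subseteq V$ is \emph{soft} if
\begin{enumerate}
\item $X$ is conformal, or
\item $X$ is tight, and there is a tight set $R$ crossing $X$ such that $X\cap R$ and $X\setminus R$ are soft.
\end{enumerate}
A tight cut is \emph{firm} if neither of its shores is soft. We then also call its shores firm.
\end{definition}

By induction, soft sets are matchable. Hence a tight cut without a matchable shore is firm. So is a tight cut that crosses no other tight cut.

A \emph{firm cut decomposition} is defined like a tight cut decomposition, except that each step uses a non-trivial cut that is firm in the current member $G$ of the list, and the process ends when no member has such a cut.

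To prove uniqueness we follow the plan of \cite{Lovasz} and \cite{BHW}: we use induction and replace two crossing cuts by their corners. What is new is that softness takes over the role of parity. We first check that contractions do not destroy firmness.

\begin{lemma}\label{lem:lift}
Let $X$ be tight and $Y\subseteq V(H_X)$. If $Y$ is soft in $H_X$, then $\widehat Y$ is soft in $H$. Consequently, if $\widehat Y$ is firm in $H$, then $Y$ is firm in $H_X$.
\end{lemma}

\begin{proof}
Taking preimages commutes with intersections and complements, and it preserves crossing. By Lemma~\ref{lem:contract} it preserves tight sets and conformal sets. The first claim follows by induction on $|Y|$. For the second, apply the first to $Y$ and to its complement.
\end{proof}

\begin{lemma}\label{lem:corners}
Let $S,T$ be crossing tight sets such that neither $B$ nor $D$ is conformal. Then $B$ and $D$ are tight, and every edge that meets $A$ and $C$ also meets $B$ and $D$.
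\end{lemma}

\begin{proof}
An edge in $\delta(B)$ or in $\delta(D)$ lies in at least one of $\delta(S)$ and $\delta(T)$. An edge in both $\delta(B)$ and $\delta(D)$ lies in both $\delta(S)$ and $\delta(T)$. In terms of incidence vectors,
\begin{equation}\label{eq:submod}
\chi^{\delta(B)}+\chi^{\delta(D)}\le\chi^{\delta(S)}+\chi^{\delta(T)}.
\end{equation}
Summing over a perfect matching $M$ gives $d_M(B)+d_M(D)\le2$. Neither term is zero, so both equal one. Thus $B$ and $D$ are tight, and \eqref{eq:submod} holds with equality at every edge of every perfect matching, that is, at every edge. An edge meeting $A$ and $C$ lies in $\delta(S)\cap\delta(T)$ and therefore in $\delta(B)\cap\delta(D)$.
\end{proof}

Next we show that in this situation the corner $C$ can be moved from one contracted set to another without changing the contraction. For uniformable hypergraphs with $|B|=|D|=1$ this is proved in \cite[Section~2]{BHW} by means of the weights. For graphs, compare the passable sets of \cite{torsoids}.

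\begin{lemma}\label{lem:exchange}
Let $S,T$ be crossing tight sets such that $B$ and $D$ are tight. Then
\[ H_{B,\co S}\cong H_{T,D}\qquad\text{and}\qquad H_{B,\co T}\cong H_{S,D}. \]
Moreover, $d_M(Y\cup\co S)=d_M(Y\cup D)$ for all $Y\subseteq A$ and all perfect matchings $M$.
\end{lemma}

\begin{proof}
We give $H_{B,\co S}$ and $H_{T,D}$ the same vertex set $A\cup\{p,p'\}$. In the first, $p$ stands for $B$ and $p'$ for $C\cup D$. In the second, $p$ stands for $B\cup C$ and $p'$ for $D$.

Consider an edge $e$ of $H$ that meets $A$. If $e$ avoids $C$, its two images are the same. If $e$ meets $C$, then it meets $B$ and $D$ by Lemma~\ref{lem:corners}, and both images are $(e\cap A)\cup\{p,p'\}$. In either contraction, an edge that avoids $A$ is deleted or has the image $\{p,p'\}$.

The two images of a perfect matching $M$ are therefore perfect matchings with the same edges meeting $A$. Each of them contains $\{p,p'\}$ exactly if these edges do not cover $p$. So the two images of $M$ are equal. As every edge of either contraction lies in the image of some $M$, the two contractions are equal as well. The second isomorphism follows by exchanging $S$ and $T$.

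Finally, by Lemma~\ref{lem:contract}, both $d_M(Y\cup\co S)$ and $d_M(Y\cup D)$ count the edges of the common image of $M$ that are split by $Y\cup\{p'\}$.
\end{proof}

The following lemma is the key step. We do not claim that the corners are firm in $H$. It is enough that they become firm once one of the two cuts has been contracted.

\begin{lemma}\label{lem:key}
Let $S,T$ be crossing firm sets. After possibly replacing $T$ by $\co T$, the corners $B$ and $D$ are tight, $B$ is firm in $H_{\co S}$ and in $H_{\co T}$, and $D$ is firm in $H_S$ and in $H_T$.
\end{lemma}

\begin{proof}
If two adjacent corners were soft, their union would be a soft shore of one of the two cuts. Hence one of the two pairs of opposite corners contains no soft set. Replacing $T$ by $\co T$ exchanges the two pairs, so we may assume that neither $B$ nor $D$ is soft. Then neither is conformal, and both are tight by Lemma~\ref{lem:corners}.

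These assumptions are unchanged if we exchange $S$ and $T$, or if we replace both by their complements. So it suffices to show that $B$ is firm in $G=H_{\co S}$. Let $\co s$ be the contraction vertex of $G$. By Lemmas~\ref{lem:contract} and~\ref{lem:lift}, the set $B$ is tight and not soft in $G$. Its complement in $G$ is $A\cup\{\co s\}$. We claim that for all $Y\subseteq A$,
\begin{equation}\label{eq:claim}
\text{if $Y\cup\{\co s\}$ is soft in $G$, then $Y\cup D$ is soft in $H$.}
\end{equation}
As $A\cup D=\co T$ is not soft, the case $Y=A$ completes the proof.

We prove \eqref{eq:claim} by induction on $|Y|$. By Lemmas~\ref{lem:contract} and~\ref{lem:exchange}, if $Y\cup\{\co s\}$ is conformal in $G$, then $Y\cup D$ is conformal in $H$, and we are done. Otherwise $Y\cup\{\co s\}$ is tight in $G$, and the same two lemmas show that $Y\cup D$ is tight in $H$. Furthermore, some tight set $R$ of $G$ crosses $Y\cup\{\co s\}$ and divides it into two soft sets. Passing to the complement of $R$ if necessary, we may assume $\co s\in R$. The two soft sets are then $Y\setminus R\ne\emptyset$ and $(Y\cap R)\cup\{\co s\}$.

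The first of them is soft in $H$ by Lemma~\ref{lem:lift}, and $(Y\cap R)\cup D$ is soft in $H$ by induction. The tight set $\widehat R$ contains $D$, so it divides $Y\cup D$ into precisely these two sets. Both $\widehat R$ and its complement have a vertex outside $Y\cup\co S$, and hence outside $Y\cup D$. Thus $\widehat R$ crosses $Y\cup D$, and $Y\cup D$ is soft.
\end{proof}

It remains to show that any two first steps of the procedure have a common continuation, as in Newman's diamond lemma \cite{Newman}.

\begin{theorem}\label{thm:firm}
Any two firm cut decompositions of a matching covered hypergraph consist of the same hypergraphs, up to isomorphism and parallel edges.
\end{theorem}

\begin{proof}
We use induction on $|V|$. If $H$ has no non-trivial firm cut, there is nothing to prove. Otherwise consider two decompositions whose first cuts have shores $S$ and $T$, respectively. By induction, every smaller matching covered hypergraph $G$ has a unique firm cut decomposition $L(G)$. So the first list is $L(H_S)$ together with $L(H_{\co S})$, and the second is $L(H_T)$ together with $L(H_{\co T})$.

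We are free to compute $L(G)$ by starting with any non-trivial firm cut of $G$. It therefore suffices to turn the pairs $H_S,H_{\co S}$ and $H_T,H_{\co T}$ into equivalent lists by further steps along firm cuts. We may assume $T\notin\{S,\co S\}$.

\begin{description}
\item[Case 1.] $S$ and $T$ do not cross. After taking complements we may assume that they are disjoint, and then $S\cup T\ne V$. By Lemma~\ref{lem:lift}, the set $T$ defines a non-trivial firm cut of $H_S$, and $S$ defines one of $H_T$. Using these cuts turns both pairs into the list $H_{\co S},\,H_{S,T},\,H_{\co T}$.

\item[Case 2.] $S$ and $T$ cross. Choose the shores as in Lemma~\ref{lem:key}. If $|B|\ge2$, then $B$ defines a non-trivial firm cut of $H_{\co S}$, and we replace $H_{\co S}$ by $H_{\co B}$ and $H_{B,\co S}$. If $|B|=1$, then already $H_{\co S}\cong H_{B,\co S}$. We treat $B$ in $H_{\co T}$, and $D$ in $H_S$ and $H_T$, in the same way. The two pairs become
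\[ H_{\co B},\ H_{\co D},\ H_{B,\co S},\ H_{S,D}\qquad\text{and}\qquad H_{\co B},\ H_{\co D},\ H_{T,D},\ H_{B,\co T}, \]
where $H_{\co B}$ is omitted from both lists if $|B|=1$, and $H_{\co D}$ is omitted from both if $|D|=1$. These lists are equivalent by Lemma~\ref{lem:exchange}.\qedhere
\end{description}
\end{proof}

\begin{remark}
The decomposition is also unique if each step may only use a tight cut without a matchable shore. To see this, read ``matchable'' for ``soft'' above. Lemma~\ref{lem:lift} becomes Lemma~\ref{lem:contract}(iii), and only \eqref{eq:claim} needs a new argument. A partition of $Y\cup\{\co s\}$ into edges of $G$ avoids $B$, so it is a partition of $Y\cup\{p'\}$ into edges of $H_{B,\co S}=H_{T,D}$. By Lemma~\ref{lem:contract}(iii), the set $Y\cup D$ is then matchable in $H$.
\end{remark}

\section{The Tight Cut Decomposition}

We now allow all tight cuts. The example in \cite{BHW} has two decompositions with non-isomorphic members. In fact, not even the number of hyperbricks is determined.

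\begin{example}\label{ex:worst}
Let $n\ge4$ and $V=\{0,1,\dots,n-1\}$. Put a loop at every vertex except $0$, and add the edges $\{0,2\}$ and $\{0,1,j\}$ for $3\le j\le n-1$. A perfect matching consists of one edge through $0$ and of loops. So a set avoiding $0$ is tight if and only if it contains $\{1,2\}$ or $X_0=\{2,\dots,n-1\}$.

The cut defined by $X_0$ crosses every other non-trivial tight cut. By Lemma~\ref{lem:contract}, it yields a decomposition into two hyperbricks. The nested tight sets $\{1,\dots,j\}$ with $2\le j\le n-2$ yield a decomposition into $n-2$ hyperbricks.

No larger gap is possible. Each step raises the total number of vertices by two and creates hypergraphs with at least three vertices, so there are never more than $n-2$ hyperbricks.
\end{example}

To describe when uniqueness does hold, we use the following operation.

\begin{definition}
An \emph{extension} of $H$ is a matching covered hypergraph $H'$ with $V\subseteq V(H')$ and $E(H)\subseteq E(H')$ such that every vertex of $V(H')\setminus V$ has a loop and $e\cap V$ is matchable in $H$ for every $e\in E(H')$.
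\end{definition}

\begin{theorem}\label{thm:char}
For a matching covered hypergraph $H$ the following are equivalent.
\begin{enumerate}
\item Every tight cut of $H$ is firm.
\item There are no tight sets $S,T$ such that $S\cap T$ and $S\setminus T$ are both conformal.
\item Any two crossing tight cuts of $H$ have two opposite corners that are tight.
\item Every extension of $H$, including $H$ itself, has a unique tight cut decomposition.
\item In every extension of $H$, the number of vertices of a largest hyperbrick is the same for all tight cut decompositions.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a pair $S,T$ of tight sets an \emph{obstruction} if the sets $A$ and $B$ from \eqref{eq:corners} are conformal. The sets of an obstruction cross. Indeed, if $A$, $B$, $C$ or $D$ were empty, then respectively $S=B$, $S=A$, $T=B$ or $\co T=A$ would be both tight and conformal.

\medskip\noindent\emph{(i) $\Leftrightarrow$ (ii).}
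If $S,T$ is an obstruction, then $S$ is soft. Conversely, let $S$ be a smallest set that is tight and soft. Some tight set $T$ divides it into two smaller soft sets. These are not tight, so they are conformal, and $S,T$ is an obstruction.

\medskip\noindent\emph{(ii) $\Leftrightarrow$ (iii).}
For an obstruction, neither $A$ nor $B$ is tight, so (iii) fails. Conversely, suppose two crossing tight cuts violate (iii). By Lemma~\ref{lem:corners}, applied to $S,T$ and to $S,\co T$, each pair of opposite corners contains a conformal set. These two conformal corners are adjacent and give an obstruction.

\medskip\noindent\emph{(ii) $\Rightarrow$ (iv).}
Let $H'$ be an extension of $H$. Every perfect matching of $H$ becomes one of $H'$ when the new loops are added. So if $X$ is tight in $H'$, then $X\cap V$ is tight in $H$. Now let $Y$ be conformal in $H'$, and take a perfect matching of $H'$ with no edge split by $Y$. Replacing each of its edges $e$ by a partition of $e\cap V$ into edges of $H$ shows that $Y\cap V$ is conformal in $H$.

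An obstruction of $H'$ would thus restrict to one of $H$. Hence $H'$ satisfies (ii), and therefore (i). By Lemmas~\ref{lem:contract} and~\ref{lem:lift}, property (i) passes to contractions. So the tight cut decompositions of $H'$ are its firm cut decompositions, and Theorem~\ref{thm:firm} applies.

\medskip\noindent\emph{(iv) $\Rightarrow$ (v)} is immediate.

\medskip\noindent\emph{(v) $\Rightarrow$ (ii).}
Let $S,T$ be an obstruction and $n=|V|$. Take two disjoint sets $Z_A,Z_B$ of $n$ new vertices each, and put
\[ Z=Z_A\cup Z_B,\qquad V'=V\cup Z,\qquad A'=A\cup Z_A,\qquad B'=B\cup Z_B. \]
Let $H'$ arise from $H$ by adding the vertices of $Z$, a loop at each of them, and the four edges
\[ A',\qquad B',\qquad V'\setminus A,\qquad V'\setminus B. \]
As $A$ is conformal, there are partitions $N$ of $A$ and $N'$ of $V\setminus A$ into edges of $H$. They give three perfect matchings of $H'$:
\begin{align*}
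M_1&=N\cup\{V'\setminus A\},\\
M_2&=N\cup N'\cup\{\{z\}: z\in Z\},\\
M_3&=\{A'\}\cup N'\cup\{\{z\}: z\in Z_B\}.
\end{align*}
The same can be done for $B$. It follows that $H'$ is matching covered and is an extension of $H$.

The sets $S'=A'\cup B'$ and $T'=B'\cup C$ cross, with corners $A',B',C,D$. We check that both are tight in $H'$. Each of them splits the edges $V'\setminus A$ and $V'\setminus B$. If a perfect matching contains one of these two edges, then all its other edges lie within one corner, so exactly one of its edges is split. In any other perfect matching, we may replace $A'$ and $B'$, where they occur, by edges of $H$ and loops. This happens within corners and so does not affect the split edges. The result is a perfect matching of $H$ together with loops, and $S'$ and $T'$ each split exactly one of its edges.

Next we show that $S'$ is the only tight set $X\subseteq S'$ that meets $Z$. Such a set $X$ splits $V'\setminus A$, since this edge contains $Z$ and $C$. By $M_1$, it splits no edge of $N$. By $M_2$, it therefore splits an edge of $N'$. By $M_3$, it does not split $A'$. In the same way it does not split $B'$. Hence $X\in\{A',B',S'\}$. The edges $A'$ and $B'$ are conformal sets, so $X=S'$.

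Now start a tight cut decomposition of $H'$ with $S'$, and follow the member of the list that keeps the contraction vertex of $V'\setminus S'$. Every non-trivial tight cut of this member has a shore avoiding that vertex. Its preimage is a tight proper subset of $S'$, and hence avoids $Z$. So no vertex of $Z$ is ever contracted in this member, and the decomposition contains a hyperbrick with more than $2n$ vertices.

If we start with $T'$ instead, each of the two contractions has at most $(n-2)+n+1<2n$ vertices, and so does every hyperbrick obtained from it. Thus (v) fails.
\end{proof}

Condition (ii) is often easy to verify without knowing the tight cuts.

\begin{corollary}\label{cor:classes}
A matching covered hypergraph has a unique tight cut decomposition in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item No non-trivial tight cut has a matchable shore.
\item There are an abelian group $\Gamma$ and a map $m\colon V\to\Gamma$ such that $m$ sums to zero on every edge, but on no non-empty proper subset of an edge.
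\item Every edge has at most two vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) all tight cuts are firm. In case (b), the map $m$ sums to zero on every matchable set. If $X$ is tight and $e\in\delta(X)$, then by \eqref{eq:rest} its sum on $X$ equals its sum on $e\cap X$, which is not zero. So (b) implies (a).

In case (c), suppose $S,T$ is an obstruction, and choose perfect matchings with $d_{M_1}(A)=0=d_{M_2}(B)$. Since $S=A\cup B$ is tight, $M_1$ has a unique edge $e_1$ in $\delta(B)$ and $M_2$ has a unique edge $e_2$ in $\delta(A)$. These are their edges in $\delta(S)$, and they are distinct.

Each component $K$ of the symmetric difference of $M_1$ and $M_2$ is an even cycle or a path with a loop at either end. Switching $M_1$ along $K$ gives a perfect matching. So every tight cut contains as many edges of $K\cap M_1$ as of $K\cap M_2$. Applied to $S$, this shows that $e_1$ and $e_2$ lie in the same component $K$. This component has exactly one edge in $\delta(A)$ and exactly one in $\delta(B)$, so it is a path from $A$ to $B$. But then it has an odd number of edges in the tight cut $\delta(T)$, a contradiction.
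\end{proof}

A uniformable hypergraph with edge weight $r$ satisfies (b) with $\Gamma=\mathbb Z/r\mathbb Z$, which recovers the theorem of \cite{BHW}. For a different application, let the vertices of $H$ be the edges of a graph $F$, and let the edges of $H$ be the edge sets of some cycles of $F$. The perfect matchings of $H$ are then decompositions of $F$ into these cycles. Condition (b) holds with $\Gamma=(\mathbb Z/2\mathbb Z)^{V(F)}$ and $m(uv)=\chi^{\{u,v\}}$, because a non-empty proper part of a cycle has a vertex of degree one. Such hypergraphs need not be uniformable. For all cycles of $K_5$, averaging over automorphisms would give constant weights, although the cycles have different lengths.

By Example~\ref{ex:worst}, the number two in (c) is best possible. Our last example shows that Theorem~\ref{thm:char} becomes false if (iv) is required only of $H$, and that no other condition on the tight and conformal sets could repair this.

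\begin{example}\label{ex:iso}
Let $G_1,G_2$ be connected graphs on disjoint non-empty sets $Z_1,Z_2$, and let $a,z$ be two further vertices. Let $H$ have the edges of $G_1$ and $G_2$, a loop at every vertex except $a$, and the edges $\{a,z\}$ and $\{a\}\cup Z_1\cup Z_2$.

A tight set avoiding $a$ must meet both edges through $a$. It cannot split an edge of $G_1$ or $G_2$, since such an edge lies in a perfect matching with $\{a,z\}$. So the tight sets avoiding $a$ are $X_1=Z_1\cup\{z\}$, $X_2=Z_2\cup\{z\}$ and $X_1\cup X_2$. A set avoiding $a$ is conformal if and only if it avoids $z$ or avoids $Z_1\cup Z_2$. Neither family depends on the edges of $G_1$ and $G_2$, and $X_1,X_2$ is always an obstruction.

There are two tight cut decompositions, one for each $X_i$. The hyperbrick $H_{\co{X_i}}$ has one vertex without a loop. Deleting this vertex, its edges and all loops leaves $G_i$ and an isolated vertex. The hyperbrick $H_{X_i}$ has two vertices without a loop, and the same deletion leaves $G_{3-i}$. Hence the two decompositions are equivalent only if $G_1\cong G_2$. Conversely, an isomorphism from $G_1$ to $G_2$ gives an automorphism of $H$ that exchanges $X_1$ and $X_2$. So the decomposition of $H$ is unique if and only if $G_1\cong G_2$.
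\end{example}

\section{Algorithmic Consequences}\label{sec:algo}

A non-trivial tight cut can be found in polynomial time in matching covered graphs \cite{ELP} and in uniform balanced matching covered hypergraphs \cite{BHW}. We show that this is unlikely to extend even to $3$-uniform hypergraphs. In these, \eqref{eq:rest} gives
\begin{equation}\label{eq:mod}
|X|\equiv|e\cap X|\not\equiv0\pmod 3\qquad\text{for all tight $X$ and all $e\in\delta(X)$.}
\end{equation}

For membership in \textsf{NP} we use the following result of \cite[Section~4]{BHW}, derived there from \cite[Corollary~10.4.7]{GLS}. Given a hypergraph with non-negative integer edge weights $w$, one can compute in polynomial time the minimum $\mu(w)$ of $w(\delta(X))$ over all sets $X$ with $2\le|X|\le|V|-2$ and $|X|\not\equiv0\pmod3$.

\begin{theorem}\label{thm:np}
Deciding whether a $3$-uniform hypergraph is a hyperbrick is \textsf{NP}-complete. The problem remains \textsf{NP}-hard for inputs that are known to be matching covered.
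\end{theorem}

\begin{proof}
As a certificate for a connected hypergraph we take perfect matchings $M_1,\dots,M_p$ that cover all edges and satisfy $\mu(w)>p$ for $w=\sum_i\chi^{M_i}$. By \eqref{eq:mod}, this rules out non-trivial tight cuts. Every hyperbrick $H$ has such a certificate with $p\le|E(H)|+1$: choose the $\chi^{M_i}$ to be an affine basis of the incidence vectors of all perfect matchings. These matchings cover all edges. If $|X|\not\equiv0\pmod3$, then $d_{M_i}(X)\ge1$ for all $i$. So $w(\delta(X))\le p$ would force $d_{M_i}(X)=1$ for all $i$, and $X$ would be tight.

For hardness we reduce from the following \textsf{NP}-complete problem, which contains $3$-dimensional matching \cite{Karp}. Given a set $W$ of size $3q$ and a family $\mathcal E$ of triples in $W$, decide whether $W$ is a disjoint union of members of $\mathcal E$.

Take pairwise disjoint new sets $Y$, $Q$ and $R_i=\{k_i,h_i,h_i'\}$ for $1\le i\le q$, with $|Y|=4$ and $|Q|=8$. Order the set $U=Q\cup R_1\cup\dots\cup R_q\cup W$ linearly so that
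\[ Q<k_1<h_1<h_1'<\dots<k_q<h_q<h_q'<W. \]
Call the vertices of $Q$ and all $h_i,h_i'$ \emph{leaders}. Let $H$ have the vertex set $Y\cup U$ and the following edges:
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item all triples in $Y$,
\item all triples with one vertex in $Y$ and two in $Q$,
\item all triples in $U$ whose first vertex is a leader, and
\item the triples $R_1,\dots,R_q$ and the members of $\mathcal E$.
\end{enumerate}

\medskip\noindent\emph{The hypergraph $H$ is matching covered.}
Define the \emph{surplus} of a subset of $U$ as twice its number of leaders minus its number of non-leaders. Let $U'\subseteq U$ have size divisible by three, and suppose that all its initial segments have non-negative surplus. We show by induction that $U'$ is matchable. If $U'\ne\emptyset$, its first vertex is a leader. Remove this vertex together with the first two non-leaders, taking further leaders instead if there are fewer than two. The removed triple is an edge of type (E3). An initial segment of the remainder either consists of leaders, or arises from an initial segment of $U'$ by removing a triple of surplus zero. So the induction continues.

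An initial segment of $U$ either consists of leaders or has surplus at least $15$, and $|U|\equiv2\pmod3$. Hence deleting any two or any five vertices from $U$ leaves a matchable set. An edge of type (E2), together with the triple formed by the other vertices of $Y$, therefore extends to a perfect matching. It still does so after adding any edge in $U$ that is disjoint from it. As $|Q|=8$, every edge of $H$ occurs in one of these matchings. Clearly $H$ is connected.

\medskip\noindent\emph{Only $Y$ can define a non-trivial tight cut.}
Let $X$ be a shore of such a cut. Since $|V(H)|$ is divisible by three, \eqref{eq:mod} allows us to choose the shore with $|X|\equiv1\pmod3$. Then $|X|\ge4$, and every edge with two vertices in $X$ is contained in $X$.

Suppose $|X\cap U|\ge2$. Every triple in $U$ that meets $Q$ is an edge, so $Q\subseteq X$. Then (E2) and (E3) force $X=V(H)$, which is impossible. Hence $|X\cap U|\le1$ and $|X\cap Y|\ge3$. Now (E1) gives $Y\subseteq X$, and $|X|\equiv1\pmod 3$ gives $X=Y$.

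\medskip\noindent\emph{The set $Y$ is tight if and only if the instance has no solution.}
A perfect matching has one or four edges in $\delta(Y)$, and four such edges cover exactly $Y\cup Q$. So $Y$ fails to be tight if and only if $U\setminus Q$ is matchable. The first vertex of $U\setminus Q$ is $k_1$, and the only edge in $U$ with first vertex $k_1$ is $R_1$. Repeating this argument, we see that every partition of $U\setminus Q$ into edges contains $R_1,\dots,R_q$. The edges inside $W$ are the members of $\mathcal E$, so such a partition exists if and only if the instance has a solution.

\medskip
Thus $H$ is a hyperbrick if and only if the instance has a solution.
\end{proof}

\begin{corollary}
Unless $\mathsf{P}=\mathsf{NP}$, no polynomial time algorithm finds a non-trivial tight cut in every $3$-uniform matching covered hypergraph that has one. Unless $\mathsf{NP}=\mathsf{coNP}$, the existence of such a cut does not always have a certificate that can be checked in polynomial time.
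\end{corollary}

\begin{proof}
Run such an algorithm, within its time bound, on the hypergraph constructed above. A tight cut exists exactly if the cut defined by $Y$ is tight, but a candidate output still has to be checked, so we argue through the input instead.

Given two instances, construct their hypergraphs $H^1$ and $H^2$, with all vertices and sets named as above and marked by superscripts. Let $H^*$ have the vertex set $Y\cup U^1\cup U^2\cup\{y\}$, where $y$ is new and $Y$ is now a set of $7$ vertices, and put $Y^*=Y\cup\{y\}$. Its edges are all triples in $Y^*$, the edges of $H^i$ inside $U^i$, and all triples with one vertex in $Y^*$ and two in the same set $Q^i$. A perfect matching has $j_i\in\{1,4\}$ edges in $\delta(U^i)$. As $|Y^*|=8$, every pair $(j_1,j_2)$ leaves a matchable part of $Y^*$. So, as before, $H^*$ is matching covered, and $U^i$ is tight if and only if the $i$-th instance has no solution.

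There are no other non-trivial tight cuts. To see this, let $X$ be a shore with $|X|\equiv1\pmod3$ and $|X|\ge4$. It contains two vertices of one of the sets $U^1$, $U^2$, $Y^*$, and hence all of that set. If it contains $U^i$, it also contains $Y^*$. So $Y^*\subseteq X$ in every case, and $X$ meets each $U^i$ in at most one vertex or in all of it. A single vertex of $Q^i$ in $X$ would give an edge with exactly two vertices in $X$. A single vertex of $U^i\setminus Q^i$ would give a perfect matching with two edges in $\delta(X)$, namely the edge covering this vertex and an edge of $\delta(U^i)$. Thus $X$ is $Y^*\cup U^1$ or $Y^*\cup U^2$, as $|Y^*|\not\equiv1\pmod3$.

Given two instances of which at least one has no solution, the algorithm therefore identifies one that has none. Given an instance $I$, fix a vertex of $W$ and consider the instances obtained by choosing a triple through it and deleting that triple's vertices. If $I$ has no solution, none of them has one. Compare two of them with the algorithm and discard the one it names, or either one if it names none. If exactly one of the two has a solution, that one is kept. So the last remaining instance has a solution if and only if $I$ has one, and it is smaller than $I$. Repeating this decides $I$ in polynomial time. (This last step is Selman's argument for self-reducible selective sets \cite{Selman}.)

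The second statement follows directly from Theorem~\ref{thm:np}.
\end{proof}

\section{Conclusion}

Every matching covered hypergraph has a unique decomposition along firm cuts. If every tight cut is firm, this is the usual decomposition into hyperbricks. If not, some extension has two tight cut decompositions whose largest hyperbricks differ in size. So the hypergraphs in which crossing tight cuts can be uncrossed form the largest class that is closed under extensions and on which Lov\'asz's theorem holds unchanged.

We leave two questions open.
\begin{enumerate}
\item Can the members of the firm cut decomposition be located canonically in the hypergraph, as the torsoids of \cite{torsoids} do for graphs?
\item What is the complexity of deciding whether every tight cut of a given matching covered hypergraph is firm?
\end{enumerate}

\end{document}
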